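\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\OO}{\mathcal O}
\newcommand{\bt}{\mathbf t}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}
\title[Nonuniqueness of extremal solutions]{Nonuniqueness of extremal solutions and jumps of the minimal branch for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem $-\Delta_pu=\lambda f(u)$, $1<p\leq N$, with a reaction that may be singular at zero and is $(p-1)$-superlinear at infinity. Positive solutions exist exactly for $0<\lambda\leq\lambda^*$. For the Laplacian and a convex reaction, the solution at $\lambda^*$ is unique and the minimal solution depends continuously on $\lambda$. We prove that both properties fail for every $p\neq2$. By deleting from any smooth domain finitely many balls of arbitrarily small total volume, one can produce arbitrarily many bounded solutions at $\lambda^*$, or arbitrarily many jumps of the minimal solution. The result applies to the singular, the concave-convex and the Gelfand problems.
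\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subseteq\RR^N$, $N\geq2$, be a bounded domain with smooth boundary and let $1<p\leq N$. This paper concerns the positive solutions of the parametric Dirichlet problem
\begin{equation}
-\Delta_pu(z)=\lambda f(u(z))\ \mbox{in}\ \Omega,\quad u|_{\partial\Omega}=0,\quad\lambda>0,
\tag{$P_\lambda$}\label{P}
\end{equation}
where $\Delta_pu={\rm div}\,(|Du|^{p-2}Du)$.

The reaction is $(p-1)$-sublinear, and possibly singular, near zero, and it is $(p-1)$-superlinear near $+\infty$. Our leading example is $f(x)=x^{-\beta}+x^{r-1}$ with $0<\beta<1$ and $p<r<p^*$. After a rescaling it gives
\begin{equation}\label{model}
-\Delta_pu=\lambda u^{-\beta}+u^{r-1}\ \mbox{in}\ \Omega,\quad u|_{\partial\Omega}=0,
\end{equation}
the model case of the singular problems studied by Papageorgiou, R\u adulescu \& Repov\v s \cite{PRR}. The concave-convex problem and the Gelfand problem are included as well. In each case there is an extremal parameter $\lambda^*$ such that a positive solution exists if and only if $0<\lambda\leq\lambda^*$, and there is then a smallest one, $u^*_\lambda$.

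For $p=2$ and convex $f$, two further facts hold in every domain: there is exactly one solution at $\lambda^*$, and the branch $\lambda\mapsto u^*_\lambda$ is continuous. For $p\neq2$, the bifurcation theorem of \cite{PRR} gives only \emph{at least} one solution at $\lambda^*$ and only \emph{left} continuity. We show that nothing more is true, even for the model reactions. For every $p\neq2$ with $1<p\leq N$, every admissible $f$ and every $k\in\NN$, there are smooth connected domains of the following two kinds:
\begin{itemize}
\item domains in which \eqref{P} has more than $k$ bounded positive solutions at $\lambda=\lambda^*$;
\item domains in which $\lambda\mapsto u^*_\lambda$ has at least $k$ jumps.
\end{itemize}
They can be obtained from any given smooth domain by deleting finitely many small balls.

The idea is as follows. A fine perforation acts as a potential term $V(z)u^{p-1}$. We construct a function $\phi$, constant on a set $K$, and potentials $V_t$ for which $t\phi$ is a solution with $\lambda=1$. As $t$ grows, this solution passes from stability to instability. For the Laplacian it would have to pass through the extremal solution. For $p\neq2$ it need not. On $K$ the operator is $(p-1)$-homogeneous in the perturbation, while the reaction is linear in it. So diffusion is negligible for small perturbations if $p>2$, and dominant if $p<2$. Using this, we choose $K$ so that for \emph{every} $t$ the extremal parameter exceeds $1$. The extremal solutions then cannot touch $t\phi$ from above. They lie above it for small $t$ but not for large $t$, so they must jump. With $k$ independent parameters, Lebesgue's covering theorem gives $k+1$ coexisting extremal solutions.

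The semilinear theory is due to Keener \& Keller \cite{KK} and Crandall \& Rabinowitz \cite{CR}, and Martel \cite{Ma} extended the uniqueness at $\lambda^*$ to weak solutions. For the $p$-Laplacian, minimal and extremal solutions were studied by Garc\'ia Azorero, Peral \& Puel \cite{GPP}, Cabr\'e \& Sanch\'on \cite{CS} and Castorina, Esposito \& Sciunzi \cite{CES}, and radial solutions of the Gelfand problem by Jacobsen \& Schmitt \cite{JS}. Global multiplicity was proved by Garc\'ia Azorero, Peral \& Manfredi \cite{GPM} (concave-convex reactions), by Giacomoni, Schindler \& Tak\'a\v c \cite{GST} (singular reactions) and in \cite{PRR} (nonhomogeneous operators). Unbounded branches for strongly singular reactions are obtained by Santos, Giacomoni \& Santos \cite{SGS}. We know of no earlier result that decides, for $p\neq2$ and general domains, either the uniqueness at $\lambda^*$ or the continuity of the minimal branch for the model reactions. The passage from holes to potentials is that of Cioranescu \& Murat \cite{CM} and Attouch \& Picard \cite{AP}.

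\section{Mathematical background and hypotheses}

We write $a(y)=|y|^{p-2}y$ and $p'=p/(p-1)$. We set $p^*=Np/(N-p)$ if $p<N$ and $p^*=+\infty$ if $p=N$. A \emph{smooth open set} is bounded, has $C^\infty$-boundary, and need not be connected. Functions in $W^{1,p}_0$ are extended by zero, and $\hat\lambda_1(\OO)$ is the first Dirichlet eigenvalue of $-\Delta_p$ in $\OO$. Differential inequalities are understood in the weak sense.

We use two topological facts (see Hurewicz \& Wallman \cite[Chapter IV]{HW}).

\begin{theorem}\label{top}
Let $Q\subseteq\RR^k$ be a closed cube.
\begin{itemize}
\item[(a)] If finitely many closed sets cover $Q$ and none of them meets two opposite faces, then some point belongs to at least $k+1$ of them.
\item[(b)] Suppose that for each $i=1,\dots,k$ the closed sets $A_i^+,A_i^-$ cover $Q$, that $A_i^+$ misses one face orthogonal to the $i$-th axis, and that $A_i^-$ misses the opposite face. Then $\bigcap_i(A_i^+\cap A_i^-)\neq\emptyset$.
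\end{itemize}
\end{theorem}

Part (a) is Lebesgue's covering theorem. Part (b) is the Poincar\'e--Miranda theorem for the functions ${\rm dist}(\cdot,A_i^+)-{\rm dist}(\cdot,A_i^-)$.

We use the $C^{1,\alpha}$-estimates for $\Delta_p$ \cite{Li}, the weak Harnack inequality \cite{Tr}, the Hopf lemma \cite{Va}, and the following local estimate \cite{Se}: if $w\geq0$ and $-\Delta_pw\leq C$ in $B_{2\rho}$, then
\begin{equation}\label{locmax}
\sup_{B_\rho}w\leq c\,\rho^{-N/p}\|w\|_{L^p(B_{2\rho})}+c\,C^{1/(p-1)}\rho^{p'}.
\end{equation}
Picone's inequality \cite{AH} says that if $v\in W^{1,p}_{loc}(\OO)$ is positive and continuous and $-\Delta_pv\geq bv^{p-1}$, with $b$ continuous and bounded below, then
\begin{equation}\label{picone}
\int_\OO b|\varphi|^pdz\leq\|D\varphi\|_p^p\quad\mbox{for all}\ \varphi\in W^{1,p}_0(\OO).
\end{equation}

The only strict comparison principle that we need is elementary (compare Guedda \& V\'eron \cite{GV}).

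\begin{lemma}\label{touch}
Let $w\leq v$ be continuous functions in $W^{1,p}_{loc}(\OO)$ with $-\Delta_pw\leq b_1$ and $-\Delta_pv\geq b_2$, where $b_1,b_2$ are continuous. If the set $\{w=v\}$ is compact and $b_1<b_2$ on it, then it is empty.
\end{lemma}

\begin{proof}
Otherwise, take a relatively compact neighborhood of this set in which $b_1<b_2$. For small $\epsilon>0$ the function $(w+\epsilon-v)^+$ is a nonzero test function in that neighborhood. Testing with it contradicts the monotonicity of $a(\cdot)$.
\end{proof}

We set $h(x)=f(x)/x^{p-1}$. The hypotheses on the reaction are these.

\smallskip
$H(f)$: $f\in C^1(0,+\infty)$ is positive and
\begin{itemize}
\item[(i)] $f=\vartheta+g$, with $\vartheta,g\geq0$ continuous, $\vartheta$ nonincreasing and $g$ nondecreasing, and $\lim_{x\to0^+}xf'(x)/f(x)$ exists and lies in $(-1,p-1)$;
\item[(ii)] for some $x_*>0$ we have $h'<0$ on $(0,x_*)$ and $h'>0$ on $(x_*,+\infty)$, and $\liminf_{x\to+\infty}xf'(x)/f(x)>p-1$;
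\item[(iii)] either $f(x)\leq cx^{r-1}$ for all $x\geq1$, with $p<r<p^*$, or $f(x)=ce^x$ and $N<p+4p/(p-1)$.
\end{itemize}

\begin{remark}\label{remh}
We put $h_*=h(x_*)$ and $g(0)=g(0^+)$. The hypotheses imply that $h\to+\infty$ at both ends of $(0,+\infty)$, that $f(x)\leq cx^{-\beta}$ near $0$ for some $\beta<1$, and that $xh'(x)/h(x)$ is bounded on bounded intervals. Moreover, for some $c_0\in(0,1)$,
\begin{equation}\label{hprop}
xh'(x)\leq-c_0h(x)\ \mbox{on}\ (0,3x_*/4],\qquad\inf_{x\geq x'}xh'(x)>0\ \mbox{for every}\ x'>x_*.
\end{equation}
Hypothesis $H(f)(iii)$ serves only to make the minimal solutions uniformly bounded.
\end{remark}

{\sc Examples}. With $0<\beta<1<q<p<r<p^*$, the hypotheses hold for
$$x^{-\beta}+x^{r-1},\qquad x^{q-1}+x^{r-1},\qquad(1+x)^{r-1}.$$
They hold for $e^x$ when $N<p+4p/(p-1)$.

\smallskip
For an open set $\OO$ and a continuous $V\geq0$, we also consider
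\begin{equation}
-\Delta_pu+V(z)u^{p-1}=\lambda f(u)\ \mbox{in}\ \OO,\quad u|_{\partial\OO}=0.
\tag{$P_{\lambda,V}$}\label{PV}
\end{equation}
A \emph{solution} belongs to $W^{1,p}_0(\OO)\cap C(\overline\OO)$ and is positive in $\OO$. A \emph{supersolution} is a positive bounded function in $W^{1,p}_{loc}(\OO)\cap C(\OO)$ that satisfies the equation with $\geq$; no boundary condition is imposed. The minimum of two supersolutions is a supersolution.

Let $\OO$ be smooth, $V\in C(\overline\OO)$, $0\leq b\in L^\infty(\OO)$ and $\Theta(x)=\int_0^x\vartheta$. The functional
$$J(u)=\frac1p\int_\OO(|Du|^p+Vu^p)dz-\int_\OO(\lambda\Theta(u)+bu)dz$$
is coercive and strictly convex on the nonnegative functions of $W^{1,p}_0(\OO)$. We denote its minimizer by $T(b)$.

\begin{lemma}\label{T}
The function $u=T(b)$ belongs to $C(\overline\OO)$. In each component of $\OO$, either $u\equiv0$, or $u>0$ and
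\begin{equation}\label{Teq}
-\Delta_pu+Vu^{p-1}=\lambda\vartheta(u)+b.
\end{equation}
It lies below every supersolution of \eqref{Teq}. The map $T$ is nondecreasing, and a positive bounded $u$ solves \eqref{PV} if and only if $u=T(\lambda g(u))$.
\end{lemma}

\begin{proof}
Nonnegative variations and Fatou's lemma give \eqref{Teq} with $\geq$. By the weak Harnack inequality, in each component $u$ either vanishes or is locally bounded away from zero. In the second case variations of both signs give \eqref{Teq}.

Let $e\in W^{1,p}_0(\OO)$ solve $-\Delta_pe=1$, let $\delta>0$, and put $C_\delta^{p-1}=\lambda\vartheta(\delta)+\|b\|_\infty$. Replacing $u$ by $\min\{u,\delta+C_\delta e\}$ does not increase $J$. Hence $u\leq\delta+C_\delta e$, and $u\in C(\overline\OO)$. If $v$ is a supersolution of \eqref{Teq}, testing with $(u-v-\delta)^+$ and letting $\delta\to0$ gives $u\leq v$. The last assertions follow from this comparison argument.
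\end{proof}

For a smooth domain $\Omega$ we set
$$\mathcal L=\{\lambda>0:\eqref{P}\ \mbox{has a solution}\},\qquad\lambda^*=\lambda^*(\Omega)=\sup\mathcal L.$$
By Proposition \ref{min} below, $\mathcal L=(0,\lambda^*]$, and for $\lambda\in\mathcal L$ there is a smallest solution $u^*_\lambda=u^*_\lambda(\Omega)$. We can now state the main result.

\begin{theorem}\label{main}
Let $N\geq2$, $1<p\leq N$, $p\neq2$, and let $H(f)$ hold. Let $\Omega_0\subseteq\RR^N$ be a smooth domain, $k\in\NN$ and $\varepsilon>0$. There are smooth domains $\Omega'$ and $\Omega''$, each obtained from $\Omega_0$ by deleting finitely many disjoint closed balls of total volume less than $\varepsilon$, such that
\begin{itemize}
\item[(a)] in $\Omega'$, problem \eqref{P} has at least $k+1$ solutions for $\lambda=\lambda^*(\Omega')$;
\item[(b)] in $\Omega''$, there are $0<\lambda_1<\dots<\lambda_k<\lambda^*(\Omega'')$ such that, for each $i$, the pointwise limit of $u^*_\lambda$ as $\lambda\downarrow\lambda_i$ differs from $u^*_{\lambda_i}$.
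\end{itemize}
\end{theorem}

If $u$ solves $(P_\nu)$ with $f(x)=x^{-\beta}+x^{r-1}$, then $\nu^{1/(r-p)}u$ solves \eqref{model} with $\lambda=\nu^{(r-1+\beta)/(r-p)}$. So we obtain the following consequence.

\begin{corollary}
If $N\geq2$, $1<p\leq N$, $p\neq2$, $0<\beta<1$ and $p<r<p^*$, then the conclusions of Theorem \ref{main} hold for problem \eqref{model}. In particular, in the main theorem of \cite{PRR} the solution at $\lambda^*$ need not be unique, and left continuity cannot be improved to continuity.
\end{corollary}

\section{Positive solutions and perturbations of the domain}

The results of this section hold for all $1<p\leq N$, and $H(f)$ is assumed throughout. The first one is essentially known (see \cite{CS,GPP,PRR}). We prove it because we need a bound that does not depend on the shape of the domain. The estimate is obtained by the method of \cite{CR}.

\begin{prop}\label{min}
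Let $\Omega$ be a smooth domain. Then $\mathcal L=(0,\lambda^*]$ with $0<\lambda^*\leq\hat\lambda_1(\Omega)/h_*$. If \eqref{P} has a supersolution, then it has a solution $u^*_\lambda$ lying below all supersolutions. Moreover, $u^*_\lambda\leq M$, where $M$ depends only on $N,p,f$ and on upper bounds for $\lambda$ and $|\Omega|$.
\end{prop}

\begin{proof}
Let $\hat u$ be the first eigenfunction of a ball $B\Subset\Omega$, with $\max\hat u=1$. Choose $\epsilon>0$ such that $\lambda h>\hat\lambda_1(B)$ on $(0,\epsilon]$. If $v$ is a supersolution and $\theta=\min_B(v/\hat u)$, Lemma \ref{touch} applied to $\theta\hat u\leq v$ shows that $\theta>\epsilon$. The iterates $u_0=\epsilon\hat u$, $u_{j+1}=T(\lambda g(u_j))$ increase and stay below every supersolution. Their limit is the required solution $u^*_\lambda$. With $e$ as in the proof of Lemma \ref{T}, the function $1+e$ is a supersolution for small $\lambda$. So $\mathcal L$ is a nonempty interval, and \eqref{picone} bounds $\lambda^*$.

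Let $u=u^*_\lambda$ and $E(v)=\frac1p\|Dv\|_p^p-\lambda\int_\Omega F(v)dz$, where $F(x)=\int_0^xf$. Let $v$ minimize $E$ on $\{v\in W^{1,p}_0(\Omega):0\leq v\leq u\}$. Then $v\neq0$, because $E(\epsilon\hat u)<0$. The function $T(\lambda g(v))$ belongs to the same set. Since the primitive of $g$ is convex, it has smaller energy than $v$ unless it equals $v$. Hence $v$ is a solution, and so $v=u$.

Let $\psi\geq0$ be piecewise $C^1$ and vanish on $[0,1]$, and let $\Psi(x)=\int_0^x(\psi')^2$. The function $s\mapsto E(u-s\psi(u))$, for small $s\geq0$, has a minimum at $s=0$, and its derivative vanishes there. Its second derivative is therefore nonnegative. Testing the equation with $\Psi(u)$, we get
$$\lambda\int_\Omega f'(u)\psi(u)^2dz\leq(p-1)\int_\Omega|Du|^p\psi'(u)^2dz=(p-1)\lambda\int_\Omega f(u)\Psi(u)dz.$$
In the first case of $H(f)(iii)$ take $\psi(x)=(x-1)^+$. By $H(f)(ii)$ we obtain $\int_{\{u>1\}}uf(u)dz\leq c|\Omega|$. This bounds $(u-1)^+$ in $W^{1,p}_0(\Omega)$, and Moser iteration bounds it in $L^\infty$. In the second case take $\psi(x)=(e^{\alpha x}-e^\alpha)^+$ with $0<\alpha<2/(p-1)$ and $1+2\alpha>N/p$. This bounds $f(u)$ in $L^{1+2\alpha}$, and hence $u$ in $L^\infty$. In both cases the domain enters only through $|\Omega|$. Letting $\lambda\uparrow\lambda^*$ shows that $\lambda^*\in\mathcal L$.
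\end{proof}

Let $\Omega_n$ be smooth domains and $\OO$ a smooth open set, all contained in a fixed ball, and let $0\leq V\in C(\overline\OO)$. We write $\Omega_n\to(\OO,V)$ if the following two conditions hold.
\begin{itemize}
\item[$(\Gamma_1)$] If $0\leq u_n\in W^{1,p}_0(\Omega_n)$ and $u_n\rightharpoonup u$ in $W^{1,p}(\RR^N)$, then $u\in W^{1,p}_0(\OO)$ and $\liminf\|Du_n\|_p^p\geq\int_\OO(|Du|^p+Vu^p)dz$.
\item[$(\Gamma_2)$] Every nonnegative $u\in W^{1,p}_0(\OO)$ is the weak limit of such a sequence with $\|Du_n\|_p^p\to\int_\OO(|Du|^p+Vu^p)dz$.
\end{itemize}
Let $T_n$ be the operator of Lemma \ref{T} for $\Omega_n$, the zero potential and the parameter $\lambda_n$. Conditions $(\Gamma_1)$, $(\Gamma_2)$ and the uniqueness of the minimizer give
\begin{equation}\label{Tconv}
\lambda_n\to\lambda>0,\quad b_n\to b\ \mbox{in}\ L^{p'}\quad\Rightarrow\quad T_n(b_n)\to T(b)\ \mbox{in}\ L^p.
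\end{equation}

\begin{prop}\label{conv}
Assume that $\Omega_n\to(\OO,V)$. Then $\lambda^*(\Omega_n)$ is bounded, and the following hold.
\begin{itemize}
\item[(a)] If $u_n\leq M$ solves $(P_{\lambda_n})$ in $\Omega_n$ and $\inf\lambda_n>0$, then along a subsequence $\lambda_n\to\lambda$ and $u_n\to u$ in $L^p$, where $u$ solves \eqref{PV} in $\OO$.
\item[(b)] Let $v\in C(\overline\OO)$ be positive on $\overline\OO$ and a supersolution of $(P_{\lambda',V})$, and let $0<\lambda<\lambda'$. Then $\lambda\leq\lambda^*(\Omega_n)$ for large $n$, and every $L^p$-limit point of $u^*_\lambda(\Omega_n)$ lies below $v$.
\end{itemize}
\end{prop}

\begin{proof}
By $(\Gamma_2)$ the eigenvalues $\hat\lambda_1(\Omega_n)$ are bounded, and so is $\lambda^*(\Omega_n)$.

(a) The functions $u_n=T_n(\lambda_ng(u_n))$ are bounded in $W^{1,p}$. We pass to a subsequence that converges weakly and almost everywhere. By \eqref{Tconv}, $u=T(\lambda g(u))$. Let $\varphi\in W^{1,p}_0(\OO)$ be positive in $\OO$, and take $\varphi_n\to\varphi$ from $(\Gamma_2)$. By \eqref{picone}, the integrals $\int_{\Omega_n}h(u_n)\varphi_n^pdz$ are bounded. Since $h(0^+)=+\infty$, Fatou's lemma shows that $u>0$ almost everywhere in $\OO$. So $u$ is a solution.

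(b) Extend $v$ to a bounded, uniformly continuous function on $\RR^N$ with positive infimum. Put $b=\lambda g(v)+(\lambda'-\lambda)f(v)$ and $y_n=T_n(b)$, with $\lambda_n=\lambda$. By \eqref{Tconv} and Lemma \ref{T}, $y_n\to T(b)\leq v$ in $L^p$. For every constant $l\geq\inf v$ we have $-\Delta_p(y_n-l)^+\leq C$ in $\RR^N$, with $C$ independent of $n$ and $l$. Apply \eqref{locmax} with $l=\sup_{B_{2\rho}}v$ on finitely many balls. Letting $n\to\infty$ and then $\rho\to0$ gives $\sup(y_n-v)^+\to0$. Since $\inf f(v)>0$, it follows that $\lambda g(y_n)\leq b$ for large $n$. So $y_n$ is a supersolution of \eqref{P} in $\Omega_n$, and Proposition \ref{min} applies.
\end{proof}

\begin{prop}\label{cont}
If $\Omega$ is a smooth domain and $\Omega_n\to(\Omega,0)$, then $\lambda^*(\Omega_n)\to\lambda^*(\Omega)$. If $0<\lambda<\lambda'\leq\lambda^*(\Omega)$, then every $L^p$-limit point of $u^*_\lambda(\Omega_n)$ lies below $u^*_{\lambda'}(\Omega)$.
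\end{prop}

\begin{proof}
Let $u=u^*_{\lambda'}(\Omega)$ and $\lambda<\lambda''<\lambda'$. Choose $\kappa\in(0,1)$ such that $x^{\kappa(p-1)}h(x)$ is nonincreasing near $0$. The function $v=(u^\kappa+\epsilon)^{1/\kappa}$ is a concave increasing function of $u$. Therefore, for small $\epsilon>0$,
$$-\Delta_pv\geq\lambda'v^{p-1}(u/v)^{\kappa(p-1)}h(u)\geq\lambda''f(v).$$
The last inequality follows from the choice of $\kappa$ where $u$ is small, and from uniform continuity elsewhere. Proposition \ref{conv}(b) and $\epsilon\to0$ give the second assertion, and also $\liminf\lambda^*(\Omega_n)\geq\lambda^*(\Omega)$. The bound $\limsup\lambda^*(\Omega_n)\leq\lambda^*(\Omega)$ follows from Propositions \ref{min} and \ref{conv}(a).
\end{proof}

Next we realize potentials by holes. Let $\Omega_0$ be a smooth domain, let $\OO\Subset\Omega_0$ be a smooth open set, and let $V\in C(\overline\OO)$ be positive. For each $y\in\frac1n\mathbb Z^N$ with $B_{1/n}(y)\subseteq\Omega_0$, put $\mu_y=V(y)$ if $y\in\OO$ and $\mu_y=n$ otherwise. Define $r_y\in(0,\frac1{2n})$ in terms of the variational $p$-capacity by
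\begin{equation}\label{cap}
{\rm cap}_p\big(\overline B_{r_y},B_{1/(2n)}\big)=\mu_yn^{-N}.
\end{equation}
This is possible because points have zero $p$-capacity when $p\leq N$. Let $\Omega_n[V]$ be $\Omega_0$ minus the balls $\overline B_{r_y}(y)$. The radii depend continuously on $V$. By scaling, $\max_ynr_y\to0$, uniformly for bounded $V$. So the deleted volume tends to zero.

\begin{prop}\label{holes}
If $V_n\to V$ uniformly on $\overline\OO$, then $\Omega_n[V_n]\to(\OO,V)$. The same holds along subsequences.
\end{prop}

\begin{proof}
We follow \cite{CM}. Fix $\Lambda>0$ and extend $V_n$ and $V$ by the value $\Lambda$ outside $\OO$. Consider the holes given by \eqref{cap} with $\mu_y=V_n(y)$ for all $y$. For $n\geq\Lambda$ they are contained in the actual holes. Let $w_n$ be $0$ on these holes, $1$ outside the balls $B_y=B_{1/(2n)}(y)$, and radial and $p$-harmonic in between. In the annuli,
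$$a(Dw_n)=\frac{\mu_yn^{-N}}{|S^{N-1}|}\,\frac{z-y}{|z-y|^N}.$$
Hence $w_n\to1$ in $L^p$, $Dw_n\to0$ in measure, and $|Dw_n|^pdz\rightharpoonup V\,dz$ in $\Omega_0$.

Let $0\leq\varphi\in C^\infty_c(\Omega_0)$ with $\varphi^{p-1}\in C^1$. Such functions are dense in the positive cone of $W^{1,p}_0(\Omega_0)$. As in the Brezis--Lieb lemma,
\begin{gather*}
\|D(\varphi w_n)\|_p^p\to I(\varphi):=\int_{\Omega_0}(|D\varphi|^p+V\varphi^p)dz,\\
a(D(\varphi w_n))-a(D\varphi)-\varphi^{p-1}a(Dw_n)\to0\quad\mbox{in}\ L^{p'}.
\end{gather*}
Taking $\varphi$ supported in $\OO$ and using a diagonal argument, we get $(\Gamma_2)$.

Let $\xi_n\rightharpoonup\xi$ in $W^{1,p}_0(\Omega_0)$, with $\xi_n=0$ on the holes. In $B_y$ set $m_n=\mu_yn^{-N}/|B_y|$ and $Y_n=m_n(z-y)/N$, and let both vanish elsewhere. The fields $Y_n$ and $a(Dw_n)$ have the same flux density on $\partial B_y$. Also $Y_n\to0$ uniformly and $m_n\to V$ weakly$^*$ in $L^\infty(\Omega_0)$. So
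$$\int a(Dw_n)\cdot D\xi_n\,dz=\int(Y_n\cdot D\xi_n+m_n\xi_n)dz\to\int V\xi\,dz.$$
Now let $u_n$ be as in $(\Gamma_1)$. Use the last relation with $\xi_n=\varphi^{p-1}(u_n-\varphi w_n)$, together with $a(Dw_n)\rightharpoonup0$ in $L^{p'}$. The convexity of $|\cdot|^p$ then gives
$$\liminf\|Du_n\|_p^p\geq I(\varphi)+\langle I'(\varphi),u-\varphi\rangle.$$
Letting $\varphi\to u$, we obtain $\liminf\|Du_n\|_p^p\geq I(u)$. Since $\Lambda$ is arbitrary, $u=0$ almost everywhere outside $\OO$, and $(\Gamma_1)$ follows.
\end{proof}

\section{A family of solutions without a turning point}

From now on $p\neq2$. We define a smooth compact connected set $K$, containing $\overline B_R$ in its interior, as follows.
\begin{itemize}
\item If $p>2$, then $K=\overline B_{2R}$, with $R$ small.
\item If $p<2$, then $K$ is $\overline B_{10R}$ minus the balls $B_2(y)$, where $y\in6\mathbb Z^N$ and $2R\leq|y|\leq9R$, with $R$ large.
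\end{itemize}
In the second case $K$ contains a large ball, and yet
\begin{equation}\label{perim}
|K|\leq c(N)\,|\partial K|.
\end{equation}

Let $d={\rm dist}(\cdot,K)$, $U=\{d<1\}$, $m=(p+1)/(p-1)$ and
$$\phi=(1-d^m)^2\ \mbox{in}\ U,\qquad U_s=\{z\in U:\phi(z)>s\}.$$
On each component of $U\setminus K$ the function $d$ is radial, $\Delta d$ is bounded, and $|\Delta d|\leq(N-1)/d$. We have $|D\log\phi|^{p-1}=\ell(d)$, where
$$\ell(d)=(2m)^{p-1}d^2(1-d^m)^{1-p}.$$
The function $W=\Delta_p\phi/\phi^{p-1}$ vanishes on $K$, and
$$W=-\ell'(d)-\ell(d)\Delta d+(p-1)\ell(d)^{p'}\quad\mbox{in}\ U\setminus K.$$
So $W$ is continuous in $U$. Uniformly with respect to $K$, it is bounded on $U_{1/4}$, it satisfies $W\geq-C_0$, and $W\to+\infty$ as $d\to1$.

Multiplying $f$ by a constant only rescales $\lambda$, so we may assume that $h_*>C_0$. Then
$$V_t=W+h(t\phi),\quad t>0,$$
is positive, and
\begin{equation}\label{exact}
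-\Delta_p(t\phi)+V_t\,(t\phi)^{p-1}=f(t\phi)\quad\mbox{in}\ U.
\end{equation}
The next proposition is the key step. It says that none of these solutions is extremal.

\begin{prop}\label{key}
The number $R$ can be chosen so that, for some $\gamma\in(0,1)$, problem $(P_{1+\gamma,V_t})$ has a supersolution in $U_s$ for all $t>0$ and all $s\in(0,1/4)$.
\end{prop}

\begin{proof}
Fix $t_-\in(0,x_*)$ with $h(t_-)\geq C_0+2h_*$. If $t\leq t_-$, then $V_t\geq2h_*$, and the constant $x_*$ is a supersolution with $\lambda=2$. The same is true for all large $t$, because $W\geq h_*$ outside a compact subset of $U$.

Call $t$ \emph{good} if there are $\lambda>1$ and $C>1$ such that, for every $s$, problem $(P_{\lambda,V_t})$ has a supersolution $v$ in $U_s$ with $\phi/C\leq v\leq C\phi$. By Remark \ref{remh}, such a $v$ satisfies $|V_{t'}-V_t|\leq c\,|t'-t|\,h(v)$ for $t'$ near $t$, with $c$ independent of $s$. So it is a supersolution for all such $t'$, with parameter $(1+\lambda)/2$. By compactness, it suffices to choose $R$ so that every $t\geq t_-$ is good. We do this in two claims. In the first we push $t\phi$ up, and in the second we push it down on $K$.

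\begin{claim}\label{up}
There is $t_+>x_*$, independent of $R$, such that every $t\in[t_-,t_+]$ is good. This holds for all small $R$ if $p>2$, and for all large $R$ if $p<2$.
\end{claim}

Let $x_1\in(x_*,3x_*/2)$, to be fixed below, and put
$$t_+=\sqrt{x_*x_1},\qquad\omega=\max_{x_*\leq x\leq x_1}xh'(x).$$
Note that $\omega\to0$ as $x_1\to x_*$. Let $0<\eta\leq\log(x_1/t_+)$, let $1<\lambda\leq e^{c_0\eta}$, and write $u=t\phi$. The constants $c_1,c_2,c_3$ below do not depend on $x_1,\eta,\lambda,t,s$ or $R$.

Set $\tau(z,x)=\min\{\max\{x,u(z)\},e^\eta u(z)\}$. Direct minimization gives a solution $v\in u+W^{1,p}_0(U_s)$ of
\begin{equation}\label{trunc}
-\Delta_pv+V_t|v|^{p-2}v=\lambda f(\tau(z,v))\quad\mbox{in}\ U_s.
\end{equation}
By \eqref{exact} and weak comparison, $v\geq u$. Since $xf'/f$ is bounded on $(0,3x_*/2]$, the right-hand side of \eqref{trunc} is at most $e^{(p-1)c_1\eta}f(u)$ for some $c_1\geq1$. So $v\leq e^{c_1\eta}u$. We require $c_1\eta\leq1$ and put
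$$w=\log(v/u),\qquad\bar w=\min\{w,\eta\}.$$
Then $0\leq w\leq c_1\bar w\leq1$ and $\tau(z,v)=e^{\bar w}u$.

Following D\'iaz \& Sa\'a \cite{DS}, test \eqref{trunc} with $(v^p-u^p)/v^{p-1}$ and \eqref{exact} with $(v^p-u^p)/u^{p-1}$, and subtract. With
$$\mathcal B(y,y')=|y|^p-|y'|^p-p\,a(y')\cdot(y-y')\geq c\,(|y|+|y-y'|)^{p-2}|y-y'|^2,$$
we obtain
$$\int_{U_s}u^p\,\mathcal B(D\log u,D\log v)\,dz\leq\int_{U_s}\big(\lambda h(e^{\bar w}u)-h(u)\big)(e^{pw}-1)u^p\,dz.$$
The function $h(e^{\bar w}u)u^p$ is uniformly bounded. In $U_{1/2}$ we have $h(e^{\bar w}u)-h(u)\leq\omega w$. Outside $U_{1/2}$ we have $e^\eta u\leq3x_*/4$, so \eqref{hprop} gives $h(e^{\bar w}u)\leq e^{-c_0\bar w}h(u)$. Therefore
\begin{equation}\label{energy}
\mathcal E\leq c_2\,\omega\int_{U_{1/4}}w^2dz+c_2(\lambda-1)|U|,
\end{equation}
where
$$\mathcal E=\int_{U_{1/4}}(|D\log\phi|+|Dw|)^{p-2}|Dw|^2dz+\int_{U_{1/4}\setminus U_{1/2}}w^2dz.$$
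We now prove that
\begin{equation}\label{poinc}
\int_{U_{1/4}}w^2dz\leq c_3\,\mathcal E+\varrho,
\end{equation}
where $\varrho=|B_{4R}|$ if $p>2$, and $\varrho=0$ if $p<2$ and $\eta$ is small enough in terms of $R$.

Let $p>2$. Since $(m-1)(p-2)<2$, we have $|D\log\phi|^{p-2}\geq d^2\geq|z|^2/4$ in $U\setminus B_{4R}$. For compactly supported $\xi$, integration by parts gives
$$N\int_{|z|>4R}\xi^2dz\leq2\int_{|z|>4R}|z|\,|\xi|\,|D\xi|\,dz.$$
Take for $\xi$ the product of $w$ with a cut-off function that equals $1$ on $U_{1/2}$ and vanishes outside $U_{1/4}$. Since $w\leq1$ in $B_{4R}$, this proves \eqref{poinc}.

Let $p<2$. The first integrand in $\mathcal E$ is at least $c\min\{|Dw|^2,|Dw|^p\}$, and on $K$ it equals $|Dw|^p$. On a segment of length at most one, put $X=\int\min\{|w'|^2,|w'|^p\}$. Then ${\rm osc}\,w\leq X^{1/2}+X^{1/p}$. Since also ${\rm osc}\,w\leq1$, we get $({\rm osc}\,w)^2\leq4X$. Apply this on the normal segments joining $\partial K$ to $\partial U_{1/4}$. Each has a part of fixed length outside $U_{1/2}$, and the Jacobian of the normal coordinates lies between two positive constants. So
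$$\int_{U_{1/4}\setminus K}w^2dz+\int_{\partial K}w^2\leq c\,\mathcal E,$$
with $c$ independent of $R$. Let $w_0$ be the mean of $w$ on $\partial K$. By \eqref{perim}, $|K|w_0^2\leq c\,\mathcal E$. By the Poincar\'e inequality on the connected set $K$,
$$\int_K|w-w_0|^2dz\leq(c_1\eta)^{2-p}\int_K|w-w_0|^pdz\leq(c_1\eta)^{2-p}C(K)\,\mathcal E.$$
Choosing $\eta$ so that $(c_1\eta)^{2-p}C(K)\leq1$, we obtain \eqref{poinc}.

Fix $x_1$ so that $c_2c_3\omega\leq1/2$. This determines $t_+$. From \eqref{energy} and \eqref{poinc},
\begin{equation}\label{small}
\int_{U_{1/4}}w^2dz\leq2\varrho+2c_2c_3(\lambda-1)|U|.
\end{equation}
In $U_{1/4}$, both $v$ and $\Delta_pv$ are bounded independently of all the parameters. So $w$ is uniformly Lipschitz in a neighborhood of $\overline U_{1/2}$ of fixed width. Hence $w<\eta$ on $\overline U_{1/2}$ as soon as the right-hand side of \eqref{small} is small enough in terms of $\eta$. If $p>2$, we achieve this by fixing $\eta$ and then taking $R$ and $\lambda-1$ small. If $p<2$, we take any large $R$, then $\eta$ as above, and then $\lambda-1$ small. These choices do not depend on $s$ or $t$.

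Outside $U_{1/2}$ we have $\lambda h(e^\eta u)\leq h(u)$, so $e^\eta u$ is a supersolution of \eqref{trunc} there. Testing with $(v-e^\eta u)^+$ gives $v\leq e^\eta u$ in $U_s$. Thus $\tau(z,v)=v$, and Claim \ref{up} is proved.

\begin{claim}\label{down}
Every $t\geq t_+$ is good. This holds for all small $R$ if $p>2$, and for all sufficiently large $R$ if $p<2$.
\end{claim}

We first work inside $K$. Let $x_2=(x_*+t_+)/2$ and $c_4=\inf_{x\geq x_2}xh'(x)>0$. The function $\chi(z)=((1-|z|^m)^+)^2$ is $C^1$. By the computation of $W$ with $K=\{0\}$, its $p$-Laplacian is locally bounded in $B_1$ and nonnegative near $\partial B_1$. So $-\Delta_p\chi\leq c_5\chi$ in $\RR^N$. Choose $\delta\in(0,1/2)$ with
\begin{equation}\label{dip}
(1-\delta)^2t_+\geq x_2,\qquad2^{p-1}c_5\,\delta^{p-2}R^{-p}\leq c_4.
\end{equation}
If $p>2$, it suffices to take $\delta$ small. If $p<2$, we fix $\delta$ to satisfy the first condition and then take $R$ large.

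Let $\zeta$ equal $1$ on $\overline B_{R/2}$, vanish on $\partial K$, and be $p$-harmonic in the rest of $K$. Fix $0<\kappa<\delta\min_{\overline B_{1/2}}\chi$. For $t'\in[(1-\delta)t,t]$ put
$$v_1=t'\big(1-\delta\chi(z/R)\big),\qquad v_2=t'(1-\kappa\zeta),\qquad v_0=\min\{v_1,v_2\}.$$
These functions take values in $[x_2,t']$. By \eqref{dip},
$$\frac{\Delta_pv_1}{v_1^{p-1}}\leq c_4\delta\chi(z/R)\leq h(t')-h(v_1).$$
Outside $\overline B_{R/2}$ we have $\Delta_pv_2=0\leq h(t')-h(v_2)$, while $v_0=v_1$ near $\overline B_{R/2}$. Hence
\begin{equation}\label{inner}
-\Delta_pv_0+h(t')v_0^{p-1}\geq f(v_0)\quad\mbox{in the interior of}\ K.
\end{equation}
On $\partial K$ we have $v_0=t'$. By the Hopf lemma for $\zeta$, the outward normal derivative of $v_0$ is bounded below there by a positive constant independent of $t'$.

Outside $K$ we regard $u=t\phi$ as a function of $d$. Choose $0<d_1<d_2<d_3<1$ such that $u\geq x_2$ for $d\leq d_1$ and $u\leq x_*/2$ for $d\geq d_2$. Let $j(d)=A((d_3-d)^+)^L$, with $A$ and $L\geq2$ to be chosen. Writing $\{x\}^\alpha=|x|^{\alpha-1}x$, we define
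$$\psi_\epsilon(d)=\int_d^1\Big(\ell^{\frac1{p-1}}-\{\ell-\epsilon j\}^{\frac1{p-1}}\Big)\geq0,\qquad v=u\,e^{\epsilon-\psi_\epsilon}.$$
Then $\psi_\epsilon\to0$ uniformly as $\epsilon\to0$. For small $\epsilon$,
\begin{equation}\label{psi}
\psi_\epsilon\leq c_6\epsilon j\ \mbox{on}\ [d_1,1),\qquad\psi_\epsilon(0)\geq c_7\epsilon\int_{d_1}^{d_3}j,
\end{equation}
with $c_6,c_7>0$ independent of $A$ and $L$. Since $(\log v)'=-\{\ell-\epsilon j\}^{1/(p-1)}$, we have
\begin{align*}
\frac{\Delta_pv}{v^{p-1}}+h(v)-V_t={}&\epsilon(j'+j\Delta d)+(p-1)\big(|\ell-\epsilon j|^{p'}-\ell^{p'}\big)\\
&+\big[h(v)-h(e^\epsilon u)\big]+\big[h(e^\epsilon u)-h(u)\big].
\end{align*}

We estimate the four terms for small $\epsilon$. The second is at most $(p-1)(\epsilon j)^{p'}\leq\epsilon j$. The third is nonpositive for $d\leq d_1$, because $x_*<v\leq e^\epsilon u$ there. For $d\geq d_1$ it is at most $c_8\epsilon j$ by \eqref{psi}, with $c_8$ independent of $A$ and $L$. Since $j'\leq-Lj$, the choice $L\geq\sup|\Delta d|+c_8+2$ makes the sum of the first three terms at most $-\epsilon j$. The fourth term is at most $c_9\epsilon$ for $d\leq d_2$, and at most $-c_0\epsilon h(u)/2$ for $d\geq d_2$, by \eqref{hprop}. Take $A$ so large that $j(d_2)\geq c_9+1$ and $c_7\int_{d_1}^{d_3}j>1$. Then, for small $\epsilon$ and some $c>0$,
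\begin{equation}\label{outer}
-\Delta_pv+V_tv^{p-1}\geq(1+c\epsilon)f(v)\quad\mbox{in}\ U\setminus K.
\end{equation}

The value of $v$ on $\partial K$ is $t'=te^{\epsilon-\psi_\epsilon(0)}$. By \eqref{psi} we have $t'<t$, and $t'\to t$ as $\epsilon\to0$. Extend $v$ to $K$ by $v_0$ with this $t'$. On $K$ we have $V_t=h(t)>h(t')$, so \eqref{inner} shows that $v$ is a supersolution in the interior of $K$ for some $\lambda>1$. The outward normal derivative of $v$ at $\partial K$, taken from outside, is $t'(\epsilon j(0))^{1/(p-1)}$. For small $\epsilon$ it is less than the one taken from inside. So $\partial K$ contributes a nonnegative measure to $-\Delta_pv$. Together with \eqref{outer}, this shows that $v$ is a supersolution in all of $U$ for some $\lambda>1$. Since $v$ is comparable to $\phi$, Claim \ref{down} follows.

As $t_+$ does not depend on $R$, we can choose $R$ so that both claims hold.
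\end{proof}

\section{The extremal solutions}

In this section we prove Theorem \ref{main}(a). Fix $R$ and $\gamma$ as in Proposition \ref{key}. Choose $\bar t>2x_*$ with
\begin{equation}\label{tbar}
\frac\gamma4\,h(\bar t)>\hat\lambda_1(B_R).
\end{equation}
Then choose $\sigma\in(0,1/2)$ so small that
\begin{gather}
\Big(1+\frac\gamma2\Big)h\big((1-\sigma)\bar t\,\big)\geq\Big(1+\frac\gamma4\Big)h(\bar t),\label{s1}\\
W\Big(\frac\phi{\phi-\sigma}\Big)^{p-1}+\Big(1+\frac\gamma2\Big)h\big(t(\phi-\sigma)\big)>V_t\quad\mbox{in}\ U_\sigma,\ \mbox{for all}\ t\in[x_*,\bar t\,].\label{s2}
\end{gather}
To see that \eqref{s2} can be arranged, take $s_0>0$ such that $W\geq0$ and $\bar t\phi\leq x_*$ where $\phi\leq s_0$. On that set \eqref{s2} holds for every $\sigma$. On $\{\phi\geq s_0\}$ it holds for small $\sigma$ by uniform continuity.

A dilation of the domain only multiplies $\lambda$ by a constant. So we may assume that $\Omega_0$ contains $k$ disjoint translates $z_i+\overline U$. Let
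$$\OO=\bigcup_{i=1}^k(z_i+U_{\sigma/2}),\qquad Q=[x_*,\bar t\,]^k.$$
For $\bt=(t_1,\dots,t_k)\in Q$, let $V_\bt$ be equal to $V_{t_i}(\cdot-z_i)$ on the $i$-th component of $\OO$. For a positive $u\in C(\OO)$ define
$$\theta_i(u)=\min_{z\in U_\sigma}\frac{u(z_i+z)}{\phi(z)-\sigma}.$$
This quantity is continuous under locally uniform convergence of positive functions.

\begin{prop}\label{gap}
Let $\bt\in Q$ and $\lambda\geq1+\gamma/2$, and let $u$ solve $(P_{\lambda,V_\bt})$ in $\OO$. Then $\theta_i(u)\neq t_i$ for every $i$. Moreover, $\theta_i(u)>t_i$ if $t_i=x_*$, and $\theta_i(u)<t_i$ if $t_i=\bar t$.
\end{prop}

\begin{proof}
We may take $z_i=0$. Put $\theta=\theta_i(u)$ and $w=\theta(\phi-\sigma)$. Then $w\leq u$ in $U_\sigma$, with equality on a nonempty compact set. Suppose that $\theta=t_i$, or that $\theta<t_i=x_*$. By \eqref{s2} and, in the second case, the monotonicity of $h$ on $(0,x_*]$,
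$$-\Delta_pw<\lambda f(w)-V_{t_i}w^{p-1}\quad\mbox{in}\ U_\sigma.$$
This contradicts Lemma \ref{touch}.

Suppose now that $\theta\geq t_i=\bar t$. On $B_R$ we then have $u\geq(1-\sigma)\bar t>x_*$ and $V_{t_i}=h(\bar t)$. By \eqref{s1}, $-\Delta_pu\geq\frac\gamma4h(\bar t)u^{p-1}$ in $B_R$. This contradicts \eqref{picone} and \eqref{tbar}.
\end{proof}

We transfer this dichotomy to the perforated domains $\Omega_{n,\bt}=\Omega_n[V_\bt]$. If $n_j\to\infty$ and $\bt_j\to\bt$, then $\Omega_{n_j,\bt_j}\to(\OO,V_\bt)$ by Proposition \ref{holes}. Proposition \ref{key}, with $s=\sigma/4$, gives a supersolution of $(P_{1+\gamma,V_\bt})$ that is continuous and positive on $\overline\OO$. Hence Proposition \ref{conv} and the compactness of $Q$ give a constant $C$ such that, for all large $n$,
\begin{equation}\label{lower}
1+\frac{3\gamma}4\leq\lambda^*(\Omega_{n,\bt})\leq C\quad\mbox{for all}\ \bt\in Q.
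\end{equation}
By Proposition \ref{min}, all minimal solutions in these domains are bounded by one constant $M$. Define subsets of $Q\times\RR\times L^p(\Omega_0)$ by
$$\mathcal S_n=\big\{(\bt,\lambda,u):\ \lambda\geq1+\gamma/2,\ u\leq M,\ u\ \mbox{solves}\ \eqref{P}\ \mbox{in}\ \Omega_{n,\bt}\big\}.$$

For fixed $n$, the radii of the holes depend continuously on $\bt$. So $\bt_j\to\bt$ implies $\Omega_{n,\bt_j}\to(\Omega_{n,\bt},0)$. By Propositions \ref{conv}(a) and \ref{cont}, the set $\mathcal S_n$ is compact and $\bt\mapsto\lambda^*(\Omega_{n,\bt})$ is continuous.

\begin{prop}\label{label}
For all large $n$, the set $\mathcal S_n$ is a disjoint union of compact sets $\mathcal S_n^\alpha$, $\alpha\in\{+,-\}^k$, with the following property. If $(\bt,\lambda,u)\in\mathcal S_n^\alpha$, then $\alpha_i=+$ whenever $t_i=x_*$, and $\alpha_i=-$ whenever $t_i=\bar t$.
\end{prop}

\begin{proof}
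By Proposition \ref{conv}(a), every sequence of points of $\mathcal S_{n_j}$ with $n_j\to\infty$ has a convergent subsequence. Let $\mathcal S$ be the set of all such limits. It is compact, and the distance from points of $\mathcal S_n$ to $\mathcal S$ tends to zero uniformly. If $(\bt,\lambda,u)\in\mathcal S$, then $u\leq M$ solves $(P_{\lambda,V_\bt})$ in $\OO$ and $\lambda\geq1+\gamma/2$.

Along a convergent sequence in $\mathcal S$, the weak Harnack inequality bounds the functions $u$ locally away from zero. By the interior estimates they converge locally uniformly in $\OO$. So $\theta_i(u)-t_i$ is continuous on $\mathcal S$, and by Proposition \ref{gap} it never vanishes. The signs of these $k$ functions split $\mathcal S$ into disjoint compact sets $\mathcal S^\alpha$. Again by Proposition \ref{gap}, the coordinate $t_i$ is bounded away from $x_*$ on $\mathcal S^\alpha$ if $\alpha_i=-$, and away from $\bar t$ if $\alpha_i=+$. Take small disjoint closed neighborhoods of the sets $\mathcal S^\alpha$, and let $\mathcal S_n^\alpha$ be their intersections with $\mathcal S_n$.
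\end{proof}

Fix $n$ so large that \eqref{lower} and Proposition \ref{label} hold and the holes have total volume as small as required. From now on we write $\Omega_\bt=\Omega_{n,\bt}$, and we call $\alpha$ the \emph{label} of a point of $\mathcal S_n^\alpha$.

\begin{prop}\label{parta}
For some $\bt\in Q$, problem \eqref{P} in $\Omega_\bt$ has at least $k+1$ solutions for $\lambda=\lambda^*(\Omega_\bt)$.
\end{prop}

\begin{proof}
Let
$$C_\alpha=\big\{\bt\in Q:\ (\bt,\lambda^*(\Omega_\bt),u)\in\mathcal S_n^\alpha\ \mbox{for some}\ u\big\}.$$
These sets are closed, since $\mathcal S_n^\alpha$ is compact and $\lambda^*(\Omega_\bt)$ is continuous. They cover $Q$, because the minimal solution at $\lambda^*(\Omega_\bt)$ exists and is bounded by $M$. By Proposition \ref{label}, none of them meets two opposite faces. Theorem \ref{top}(a) gives a point $\bt$ lying in $k+1$ of them. The corresponding solutions have different labels, so they are distinct.
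\end{proof}

\section{The minimal positive solution}

It remains to prove Theorem \ref{main}(b). Fix any numbers
$$1+\frac\gamma2<\lambda_1<\dots<\lambda_k<1+\frac{3\gamma}4.$$
By \eqref{lower}, they are less than $\lambda^*(\Omega_\bt)$ for all $\bt\in Q$.

\begin{prop}\label{partb}
There is $\bt\in Q$ such that, for every $i$,
$$\lim_{\lambda\downarrow\lambda_i}u^*_\lambda(\Omega_\bt)\neq u^*_{\lambda_i}(\Omega_\bt).$$
\end{prop}

\begin{proof}
Let $A_i^\pm$ be the closure of the set of those $\bt\in Q$ for which the label $\alpha$ of $(\bt,\lambda_i,u^*_{\lambda_i}(\Omega_\bt))$ has $\alpha_i=\pm$. The two sets cover $Q$. By Proposition \ref{label} and the compactness of the sets $\mathcal S_n^\alpha$, the set $A_i^-$ misses the face $t_i=x_*$ and $A_i^+$ misses the face $t_i=\bar t$. Theorem \ref{top}(b) gives a point $\bt$ lying in all the sets $A_i^\pm$.

Fix $i$. There are sequences $\bt_j^\pm\to\bt$ along which the minimal solutions at $\lambda_i$ have $i$-th label $\pm$. Passing to subsequences, these solutions converge in $L^p$ to solutions $u_\pm$ of $(P_{\lambda_i})$ in $\Omega_\bt$. Their labels differ, so $u_+\neq u_-$. By minimality and Proposition \ref{cont},
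$$u^*_{\lambda_i}(\Omega_\bt)\leq u_\pm\leq u^*_\lambda(\Omega_\bt)\quad\mbox{for all}\ \lambda\in(\lambda_i,\lambda^*(\Omega_\bt)].$$
The right-hand side decreases as $\lambda\downarrow\lambda_i$. If its limit were $u^*_{\lambda_i}(\Omega_\bt)$, we would have $u_+=u_-$, a contradiction.
\end{proof}

Propositions \ref{parta} and \ref{partb} together prove Theorem \ref{main}.

\begin{remark}
The condition $p\leq N$ enters in \eqref{cap}. For $p>N$, points have positive capacity and small holes no longer produce bounded potentials. We do not know whether the theorem holds in that range, nor whether uniqueness at $\lambda^*$ can fail in a convex domain.
\end{remark}

\end{document}
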